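\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\St}{St}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Landscape of Low-rank Orthogonal Synchronization:\\ a Counterexample to Ling's Conjecture and the Limiting Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rank-$p$ Burer--Monteiro factorization of synchronization over the orthogonal group $O(d)$. Its landscape has no spurious second-order critical point when the condition number of the dual certificate is small enough. The exact threshold is $p$ for $d=1$, and Ling conjectured that it is $2p/(d+1)$ in general. We disprove this conjecture. Whenever $1\le p-d\le c_0d$, for an absolute constant $c_0$, we construct spurious local minimizers with a smaller condition number. For $p=d+1$, they exist below $1.9997$ for every $d\ge32$. We then determine the threshold asymptotically when there are few extra columns. It is at least $2-O((p-d)^{-2})$ uniformly in $d$, and it tends to $2$ when $p-d\to\infty$ and $p-d=o(d)$. In this regime the best previous lower bound was $1+o(1)$.
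\end{abstract}

\section{Introduction}

Orthogonal synchronization asks for $n$ orthogonal matrices of size $d$, given noisy measurements of their pairwise ratios. It arises in imaging and in robotics \citep{singer,rosen}. Its semidefinite relaxation is often exact but expensive, so one usually optimizes over a factor with $p$ columns, with $p$ slightly larger than $d$ \citep{bm}. The factorized problem is non-convex, and yet local methods tend to solve it. A recent line of research explains this by a single number, the condition number of the dual certificate. This paper is about how large that number can be before spurious local minimizers appear.

\subsection{Reminder: Certificates, Condition Numbers and Spurious Points}

Let $\St(p,d)=\{X\in\R^{d\times p}:XX^T=I_d\}$. We stack $S_1,\dots,S_n\in\St(p,d)$ into $S\in\R^{nd\times p}$. Given a symmetric data matrix $H$, the factorized problem is to minimize $-\tr(S^THS)$. We use the following vocabulary.
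\begin{itemize}
\item A \textbf{certificate} for $Z\in O(d)^n$ is a positive semi-definite matrix $L$ whose kernel is the column space of $Z$, and such that $L+H$ is block diagonal. The problem is then equivalent to
\begin{equation}\label{eq:pb}
\min_{S\in\St(p,d)^n}\ \tr(S^TLS),
\end{equation}
and the global minimizers are the $S$ with $SS^T=ZZ^T$. Every $L\succeq0$ with such a kernel is a certificate, for $H=-L$.
\item The \textbf{condition number} $\kappa(L)$ is the ratio of the largest to the smallest nonzero eigenvalue of $L$.
\item A \textbf{second-order critical point} has zero Riemannian gradient and positive semi-definite Riemannian Hessian. It is \textbf{spurious} if it is not a global minimizer. The landscape is \textbf{benign} if there is no spurious second-order critical point.
\item The \textbf{critical condition number} $\kappa^*(p,d)$ is the infimum of $\kappa(L)$ over all $n$ and all certificates $L$ for which the landscape of \eqref{eq:pb} is not benign.
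\end{itemize}

\subsection{On the Importance of the Critical Condition Number}

The inequality $\kappa(L)<\kappa^*(p,d)$ is the best possible guarantee that depends only on the condition number. It needs no statistical model, and it translates directly into a noise level. For exact measurements on the complete graph, $L=nI-ZZ^T$. If noise moves the certificate by at most $\delta n$ from this form in operator norm, then $\kappa(L)\le(1+\delta)/(1-\delta)$. A threshold $1+O((p-d)/d)$ therefore tolerates only $\delta=O((p-d)/d)$. A threshold close to $2$ tolerates $\delta$ close to $1/3$, whatever $d$ is.

\subsection{Related Works on Synchronization Landscapes}

\textbf{Arbitrary costs and graph costs:} For generic costs, a rank of order $d\sqrt n$ makes the landscape benign \citep{bvb20}, and this order is necessary \citep{ww}. Structured costs need much less \citep{bbv}. For exact measurements on any connected graph, $p\ge d+2$ is enough \citep{mb}; see also \citet{mtg}.

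\medskip\noindent
\textbf{Guarantees through the condition number:} This approach was introduced by \citet{ling-a}, who proved $\kappa^*(p,d)\ge(p+d-2)/(2d)$. For $d=1$, \citet{rew} found the exact value $\kappa^*(p,1)=p$. \citet{mcrae} shortened their proof and allowed diagonal preconditioning. \citet{ling-b} improved the lower bound for $d\ge2$. In Theorem 2.9 of that paper, he also settled the case of points with $Z^TS=0$. None of them is second-order critical if $\kappa(L)<2p/(d+1)$, and some ``twisted states'' are second-order critical at equality. Hence
\begin{equation}\label{eq:twisted}
\kappa^*(p,d)\le\frac{2p}{d+1}.
\end{equation}
His Conjecture 2.11 states that the landscape is benign whenever $\kappa(L)<2p/(d+1)$, that is, that \eqref{eq:twisted} is an equality.

\subsection{Summary of our Contributions}

\begin{itemize}
\item We disprove the conjecture for all $1\le p-d\le c_0d$ (Theorem~\ref{thm:counter}). The spurious points are true local minimizers, with a Hessian that is positive definite up to global rotations. For $p=d+1$ the example is explicit, and its gap to the conjectured value does not vanish as $d\to\infty$.
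\item We prove a lower bound on $\kappa^*$ which shows that, for every $\kappa<2$, a number of extra columns independent of $d$ and $n$ makes the landscape benign up to condition number $\kappa$ (Theorem~\ref{thm:lower}). By \eqref{eq:twisted}, this is false for every $\kappa>2$.
\item The same bound improves the best known guarantee by at least $1$ when $d\to\infty$ with any fixed ratio $p/d>1$ (Corollary~\ref{cor} and Section~\ref{sec:comp}).
\end{itemize}

\subsection{Outline of the Paper}

Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} derives the two theorems from intermediate statements, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:prelim} contains the preliminary proofs. Appendices~\ref{app:family} and~\ref{app:param} construct the counterexamples, and Appendix~\ref{app:ineq} proves the two inequalities behind the lower bound.

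\section{Setting}\label{sec:setting}

\textbf{Model and notation:} Throughout, $r=p-d\ge1$ is the number of extra columns. The change of variables $S_i\mapsto Z_i^TS_i$ and a rescaling of $L$ preserve both the landscape and $\kappa(L)$. We may therefore work under the following normalization.

\begin{assumption}\label{ass}
We have $Z_i=I_d$ for all $i$, and $\tau P\preceq L\preceq P$, where $P=I-\frac1nZZ^T$ and $0<\tau\le1$.
\end{assumption}

Any such $L$ has $\kappa(L)\le1/\tau$. Conversely, any certificate satisfies the assumption after normalization, for every $\tau\le1/\kappa(L)$. The global minimizers are the points with $S_1=\dots=S_n$.

\medskip\noindent
\textbf{Additional notation:} The symbol $\E$ denotes the average over $i\in\{1,\dots,n\}$, and $|\cdot|$ is the Euclidean or Frobenius norm. For stacked matrices, $\ip{U}{V}=\E\tr(U_i^TV_i)$. A family $(A_i)$ of $d\times d$ matrices acts by $(AV)_i=A_iV_i$. We say that $V$ is \emph{tangent} at $S$ if every $V_iS_i^T$ is skew-symmetric. The $e_a$ are canonical basis vectors, of a size given by the context. Finally, $M=\E S_i\in\R^{d\times p}$.

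\section{Main Results}\label{sec:main}

We first record the optimality conditions. We then state the two theorems, and describe the family of points from which the counterexamples are drawn.

\subsection{Critical Points: Preliminary Results}

The following facts are standard \citep[see, e.g.,][]{bvb20}. A point $S$ is first-order critical if and only if $LS=\Lambda S$ for symmetric matrices $\Lambda_i\in\R^{d\times d}$. The Hessian at such a point is a positive multiple of
\[
\Hs(V)=\ip{V}{LV}-\ip{V}{\Lambda V},\qquad V\text{ tangent}.
\]
It vanishes on the global rotations $V=S\Omega$, with $\Omega\in\R^{p\times p}$ skew-symmetric. We write $A_i=I_d-\Lambda_i$.

\begin{definition}[Nondegenerate local minimizer]
A first-order critical point is a nondegenerate local minimizer if $\Hs(V)>0$ for every tangent $V$ that is not a global rotation.
\end{definition}

Such a point is indeed a local minimizer. The objective is invariant under $O(p)$, and its Hessian is positive definite on a slice transverse to the orbit of $S$.

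\begin{proposition}\label{prop:basic}
Suppose Assumption~\ref{ass} holds and let $S$ be a second-order critical point. Then $\E A_iS_i=M$, and $A_i\succeq0$ for all $i$. Moreover, for every tangent $V$ and every $\Gamma\in\R^{d\times p}$,
\begin{equation}\label{eq:test}
\ip{V}{AV}-2\,\E\tr(\Gamma^TV_i)+|\Gamma|^2\ge0 .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:prelim}.

\subsection{Bounds on the Critical Condition Number}

\begin{theorem}[Counterexamples]\label{thm:counter}
In each of the following cases, there is a certificate $L$ for which \eqref{eq:pb} has a spurious nondegenerate local minimizer, with the stated bound on $\kappa(L)$.
\begin{itemize}
\item[(a)] For $1\le p-d\le c_0d$, where $c_0>0$ is an absolute constant:
\[
\kappa(L)\le\frac{2p}{d+1}-\frac1{d(d+1)}.
\]
\item[(b)] For $p=d+1$ and $d\ge32$: $\ \kappa(L)\le10000/5001<1.9997$.
\end{itemize}
\end{theorem}

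The conjectured value in case (b) is $2$. The next theorem shows that the threshold cannot be far below $2$ once there are enough extra columns.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $C$ such that, for all $p>d\ge1$ and all $\varepsilon\in(0,1]$, with $r=p-d$,
\[
\kappa^*(p,d)\ \ge\ \Big(1-\frac{C}{\varepsilon^4r^2}\Big)\Big(2+(1-\varepsilon)\frac{r}{d+5}\Big).
\]
\end{theorem}

The proof gives $C=250\,000$, which we have not tried to optimize. The following consequences are obtained by combining the theorem with \eqref{eq:twisted}. For the first, take $\varepsilon=1$. For the other two, fix $\varepsilon$, pass to the limit, and then let $\varepsilon\to0$.

\begin{corollary}[The limiting threshold]\label{cor}\leavevmode
\begin{itemize}
\item For every $r\ge1$, $\ 2-2C/r^2\le\inf_d\kappa^*(d+r,d)\le2$. Moreover, $\kappa^*(d+r,d)\to2$ when $r\to\infty$ and $r/d\to0$.
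\item If $r/d^{1/3}\to\infty$ and $r/d\to0$, then $(1-o(1))\,r/d\le\kappa^*(d+r,d)-2\le2r/d$.
\item If $d\to\infty$ and $r/d\to\rho\in(0,\infty)$, then $2+\rho-o(1)\le\kappa^*(d+r,d)\le2+2\rho+o(1)$.
\end{itemize}
\end{corollary}

\subsection{Parameterization of a Family of Spurious Local Minimizers}\label{sec:family}

In our counterexamples, each $S_i$ is a reflection of $\R^d$ in which $r$ rows have been tilted towards the extra columns. The $S_i$ are all conjugate to each other, so a few numbers describe the whole configuration.

\begin{definition}[Profile]
A profile consists of integers $k_+,k_-\ge1$ with $k_++k_-+r=d$, and of reals $c,w_0\in(0,1)$ and $w_+,w_->0$. We set $s=\sqrt{1-c^2}$ and, for $1\le a\le d$,
\[
(c_a,w_a)=\begin{cases}((-1)^{a+1}c,\ w_0)&\text{for }a\le r,\\ (1,\ w_+)&\text{for the next $k_+$ indices},\\ (-1,\ w_-)&\text{for the last $k_-$ indices}.\end{cases}
\]
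\end{definition}

Let $\mu=\sum_ac_a$. For real variables $x,y$, let $f_a=x+y\,w_ac_a$ and
\[
g(x,y)=dx^2+2\mu xy+y^2\sum_aw_ac_a^2 .
\]
We associate with the profile a number $Q_1$ and two quadratic forms $Q_2,Q_3$ in $(x,y)$:
\begin{align*}
Q_1&=d(d-1)-\sum_{a<b}\frac{(c_a+c_b)^2}{w_a+w_b}-s^2\sum_{b\le r}\sum_{a\ne b}\frac1{w_a},\\
Q_2&=r\,g-\sum_{b\le r}\Big(s^2\sum_{a\ne b}\frac{f_a^2}{w_a+w_0}+c^2\sum_a\frac{f_a^2}{w_a}\Big),\\
Q_3&=\frac{(d+2)(d-1)}d\,g-\sum_{a<b}\frac{(f_ac_b-f_bc_a)^2}{w_a+w_b}-s^2\sum_{b\le r}\Big(\sum_{a\ne b}\frac{f_a^2}{w_a}+\frac{2(d-1)}d\,\frac{f_b^2}{w_0}\Big).
\end{align*}

\begin{proposition}\label{prop:family}
Suppose that a profile satisfies the following conditions:
\begin{itemize}
\item[(P1)] $\sum_aw_ac_a=\mu$;
\item[(P2)] $k_+w_+(w_+-w_0)+k_-w_-(w_--w_0)\le(1-w_0)\mu^2/d$;
\item[(P3)] $c^2<1/3$, and $g(x,y)-\frac{3r}{w_0}(x^2+y^2)$ is positive definite;
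\item[(P4)] $Q_1>0$, and $Q_2$ and $Q_3$ are positive definite.
\end{itemize}
Then there is an $L$ satisfying Assumption~\ref{ass} with $\tau=1-w_0$, for which \eqref{eq:pb} has a spurious nondegenerate local minimizer with all $A_i\succ0$.
\end{proposition}

The proof is in Appendix~\ref{app:family}. Condition (P1) gives first-order criticality, (P2) bounds the condition number, and (P3) and (P4) control the Hessian.

\subsection{Comparison with the State-of-the-art}\label{sec:comp}

\textbf{Upper bounds.} The best previous bound was \eqref{eq:twisted}. Like \citet{rew} and \citet{ling-b}, we choose a very symmetric configuration and design $L$ around it. By Theorem 2.9 of \citet{ling-b}, a configuration with $M=0$ cannot beat \eqref{eq:twisted}. Ours has $M=(\mu/d)[I_d,0]$, with $\mu$ close to $3$ or $4$, and its multipliers $\Lambda_i$ are not scalar.

\medskip\noindent
\textbf{Lower bounds.} The best previous bound is the quantity $\alpha_G(p,d)$ of \citet[Theorem 2.1]{ling-b}. It is at most $1+O(r/d)$, whereas Corollary~\ref{cor} gives the true limit $2$ when $r\to\infty$ and $r=o(d)$. When $d\to\infty$ and $r/d\to\rho$, it tends to $\frac12(1+\rho+\sqrt{1+\rho^2})\le1+\rho$, whereas we obtain $2+\rho$. For small $r$, Theorem~\ref{thm:lower} is vacuous, and it does not replace the earlier bounds for small fixed $d$ either.

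The earlier proofs average the Hessian over random tangent directions built from a single Gaussian matrix. We use the directions $\Gamma-S_i\Gamma^TS_i$ of \citet{mb} and \citet{ling-a} only in the $r$ extra columns. Our main directions are different. They act within a group of nearly equal singular values of $M$, and their amplitude is adapted to each index $i$.

\subsection{Perspectives}

\textbf{Small dimensions.} Our counterexamples need $d$ to be large. We do not know whether the conjecture holds for $d=2$ and $d=3$.

\medskip\noindent
\textbf{The exact threshold.} We do not determine $\kappa^*(p,d)$ for any given pair with $d\ge2$. It would be interesting to know whether $\inf_d\kappa^*(d+r,d)=2$ for some finite $r$. By Theorem~\ref{thm:counter}, this fails for $r=1$.

\section{Proofs of Theorems~\ref{thm:counter} and~\ref{thm:lower}}\label{sec:proofs}

\subsection{Spurious Local Minimizers Below the Conjectured Threshold}

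By Proposition~\ref{prop:family}, it is enough to exhibit profiles.

\begin{proposition}\label{prop:param}
There is a profile satisfying (P1)--(P4) in each of the following cases:
\begin{itemize}
\item[(a)] $1\le r\le c_0d$ for a small absolute constant $c_0>0$, and $1-w_0=d(d+1)/(2dp-1)$;
\item[(b)] $d=32$, $r=1$ and $1-w_0=0.5001$.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:param}. It rests on a cancellation. Consider the terms of order $\mu^2$ created by the imbalance between $k_+$ and $k_-$. They cancel in $Q_1$, which governs the skew-symmetric directions. They leave a gain of about $\mu^2/2$ in $\min_yQ_3(1,y)$, which governs the symmetric directions. A bounded imbalance thus stabilizes the symmetric directions at almost no cost.

The next lemma, proved in Appendix~\ref{app:prelim}, carries an example to higher dimensions.

\begin{lemma}\label{lem:pad}
Suppose that $L$ satisfies Assumption~\ref{ass} and has a spurious nondegenerate local minimizer in $\St(p,d)^n$ with all $A_i\succ0$. Then such an example also exists in $\St(p+1,d+1)^n$, with the same $\tau$.
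\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Propositions~\ref{prop:family} and~\ref{prop:param} give an example with $\kappa(L)\le1/(1-w_0)$. This proves (a), and (b) for $d=32$. Lemma~\ref{lem:pad} gives (b) for all larger $d$.
\end{proof}

\subsection{Two Inequalities at Second-order Critical Points}\label{sec:two}

Let $S$ be a second-order critical point under Assumption~\ref{ass}. For $U\in O(d)$ and $U'\in O(p)$, we can replace every $S_i$ by $U^TS_iU'$ and conjugate $L$ by $I_n\otimes U$. We may therefore assume that
\[
M=[\diag(m_1,\dots,m_d),\,0],\qquad 0\le m_a\le1 .
\]
Set $m_b=0$ for $b>d$. For $a\le d$ and $b\le p$, define
\[
\sigma_a=1-m_a^2,\qquad \nu_a=1-\E|S_ie_a|^2,\qquad \ell_a=\E(\Lambda_i)_{aa},\qquad \gamma_b=\E(S_i^TA_iS_i)_{bb}.
\]
We have $0\le\nu_a\le\sigma_a$, because $S_i^TS_i\preceq I_p$ and $\sigma_a-\nu_a=\E|(S_i-M)e_a|^2$. We also set
\[
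D=\sum_{a\le d}\sigma_a=\E|S_i-M|^2,\qquad N=\sum_{a\le d}\nu_a=\sum_{b>d}\E|S_ie_b|^2 .
\]
The point $S$ is spurious if and only if $D>0$. Since $LS=\Lambda S$ and $L\succeq\tau P$,
\begin{equation}\label{eq:gap}
\sum_{a\le d}\ell_a=\ip{S}{LS}\ge\tau D,\qquad \gamma_b\le(1-\tau)\,\E|S_ie_b|^2+\tau m_b^2 .
\end{equation}

The first inequality comes from perturbations in the extra columns.

\begin{proposition}[Extra columns]\label{prop:kernel}
For every $a\le d$, we have $r\ell_a\le N+\sigma_a$. Moreover,
\[
r\tau D\le\big(d(1-\tau)+2\big)N .
\]
\end{proposition}

The second comes from rotations inside a set of coordinates. Its first error term does not grow with the size of the set.

\begin{proposition}[Groups of singular values]\label{prop:band}
Let $B\subset\{1,\dots,d\}$ be nonempty, and let $\bar m$ be the mean of $(m_a)_{a\in B}$. Then
\[
\sum_{a\in B}(\ell_a+m_a^2-\gamma_a)\le3(1-\bar m^2)+\sum_{a\in B}(m_a-\bar m)^2 .
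\]
\end{proposition}

Both are proved in Appendix~\ref{app:ineq}.

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C=250\,000$ and $\eta=\varepsilon/5$. If $\eta^2r<20$, the claimed bound is negative. So assume $\eta^2r\ge20$, and set
\[
J=\big\lfloor\eta(\eta r-1)/3\big\rfloor,\qquad h=\frac{\pi}{2J}.
\]
Then $J\ge\eta^2r/4\ge5$. Hence $h^2<1/5$ and $h^2\le C/(\varepsilon^4r^2)$.

Let $S$ be a spurious second-order critical point. We use Assumption~\ref{ass} with $\tau=\min(1/\kappa(L),3/5)$, so that $1-\tau\ge2/5$. Define
\[
\xi_a=\ell_a-(1-\tau)(\sigma_a-\nu_a).
\]
By \eqref{eq:gap},
\begin{equation}\label{eq:xi}
\sum_{a\le d}\xi_a\ge(2\tau-1)D+(1-\tau)N,\qquad \xi_a\le\ell_a+m_a^2-\gamma_a .
\end{equation}
We now bound $\sum_a\xi_a$ from above, splitting the indices at the level $T=N/(\eta r-1)$.

\medskip\noindent
\textbf{Indices with $\sigma_a\ge T$.} Proposition~\ref{prop:kernel} gives $\ell_a\le\eta\sigma_a$. Since $\eta\le1-\tau$ and $\nu_a\le\sigma_a$, we get $\xi_a\le\eta\nu_a$. These indices contribute at most $\eta N$.

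\medskip\noindent
\textbf{Indices with $\sigma_a<T$.} Write $m_a=\cos\vartheta_a$ with $\vartheta_a\in[0,\pi/2]$. Cut $[0,\pi/2]$ into $J$ intervals of length $h$, and group the indices according to the interval containing $\vartheta_a$. Let $B$ be a nonempty group, and let $\vartheta$ be the left endpoint of its interval. For $a\in B$ we have $|m_a-\cos\vartheta|\le h\sin\vartheta_a$. The mean minimizes the sum of squared deviations, so
\[
\sum_{a\in B}(m_a-\bar m)^2\le h^2\sum_{a\in B}\sigma_a .
\]
Also $1-\bar m^2\le\max_{a\in B}\sigma_a\le T$. By \eqref{eq:xi} and Proposition~\ref{prop:band}, these indices contribute at most $3JT+h^2D\le\eta N+h^2D$.

\medskip
Comparing with \eqref{eq:xi}, and using $2\eta\le\varepsilon(1-\tau)$, we obtain
\[
(2\tau-1)D+(1-\varepsilon)(1-\tau)N\le h^2D .
\]
Since $2\le5(1-\tau)$, Proposition~\ref{prop:kernel} gives $(1-\tau)N\ge r\tau D/(d+5)$. We divide by $D>0$ and find
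\[
\tau\Big(2+(1-\varepsilon)\frac r{d+5}\Big)\le1+h^2 .
\]
As $h^2<1/5$, this forces $\tau<3/5$, so $\tau=1/\kappa(L)$. The theorem follows from $1/(1+h^2)\ge1-h^2$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Twisted states are not the worst case in low-rank orthogonal synchronization. Tilted reflections with a small nonzero mean can be stable at a strictly smaller condition number, so the formula $2p/(d+1)$ fails. Its prediction is nevertheless correct in the limit $1\ll p-d\ll d$, where the critical condition number tends to $2$.

\appendix

\section{Preliminary Proofs}\label{app:prelim}

\subsection{Proof of Proposition~\ref{prop:basic}}

From $Z^TL=0$ and $LS=\Lambda S$, we get $\E\Lambda_iS_i=0$, that is, $\E A_iS_i=M$. Since $L\preceq P$, every tangent $V$ satisfies
\[
0\le\Hs(V)\le\ip{V}{AV}-|\E V_i|^2 .
\]
Inequality \eqref{eq:test} follows from $|\E V_i-\Gamma|^2\ge0$. Finally, fix $i$, a vector $x\in\R^d$ and a unit vector $v\in\ker S_i$. Taking $V_i=xv^T$ and $V_j=0$ for $j\ne i$ gives $x^TA_ix\ge0$. \qed

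\subsection{Proof of Lemma~\ref{lem:pad}}

Let $S_i'=\diag(S_i,1)$. Let $L'$ act as $L$ on the old rows and as $I_n-\frac1n\mathbf 1\mathbf 1^T$ on the $n$ new rows. Then $L'$ satisfies Assumption~\ref{ass} with the same $\tau$. The point $S'$ is first-order critical, with $A_i'=\diag(A_i,1)\succ0$, and it is not a global minimizer. Its tangent vectors are
\[
V_i'=\begin{bmatrix}V_i&-S_iv_i\\ v_i^T&0\end{bmatrix},\qquad V\text{ tangent at }S,\quad v_i\in\R^p .
\]
Set $\bar v=\E v_i$ and $x_i=S_i(v_i-\bar v)$. Since $(L-\Lambda)S\bar v=0$, the Hessian is
\[
\Hs(V)+\ip{x}{(L-\Lambda)x}+\E|v_i-\bar v|^2\ \ge\ \Hs(V)+(1-\lambda)\,\E|v_i-\bar v|^2,
\]
where $\lambda\in[0,1)$ is such that $\Lambda_i\preceq\lambda I_d$ for all $i$. This is positive unless $V=S\Omega$ and all $v_i=\bar v$. In that case $V'=S'\left[\begin{smallmatrix}\Omega&-\bar v\\ \bar v^T&0\end{smallmatrix}\right]$ is a global rotation. \qed

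\section{Proof of Proposition~\ref{prop:family}}\label{app:family}

\subsection{The Configuration}

Let
\[
S_0=\big[\diag(c_1,\dots,c_d),\ se_1,\dots,se_r\big]\in\St(p,d),\qquad A_0=\diag(w_1,\dots,w_d).
\]
We use the main theorem of \citet{sz}: on a path-connected space with a probability measure of full support, the mean of a continuous integrable $\R^m$-valued function equals its unweighted average over some finite set. Apply it to $SO(d)\times SO(r)$ and to all monomials of degree at most $4$ in the matrix entries. Then translate the resulting set to each of the four components of $O(d)\times O(r)$. This gives points $(O_i,O_i')_{i\le n}$ on which every polynomial of degree at most $4$ has its Haar average over $O(d)\times O(r)$. Define
\[
R_i=\diag(O_i,O_i'),\qquad S_i=O_iS_0R_i^T,\qquad A_i=O_iA_0O_i^T\succ0 .
\]
Every average below involves a polynomial of degree at most $4$, and is therefore a Haar average. Using (P1),
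\begin{equation}\label{eq:mom}
\E A_iS_i=M=\frac\mu d[I_d,0],\qquad \E S_i^TA_i^lS_i=\diag\Big(\frac{\sum_aw_a^lc_a^2}{d}I_d,\ w_0^ls^2I_r\Big)\quad(l=1,2).
\end{equation}

\subsection{The Certificate}

Let $F_i=[I_d,S_i]$ and $\Psi_i=[I_d,A_iS_i]$, and set
\[
G=\E F_i^T\Psi_i=\begin{bmatrix}I_d&M\\ M^T&\E S_i^TA_iS_i\end{bmatrix}.
\]
This matrix is symmetric. It is positive definite by \eqref{eq:mom}, because $g$ is positive definite and $w_0s^2>0$. Define
\[
K=\tfrac1n\Psi G^{-1}\Psi^T,\qquad L=I-K .
\]
Then $KF=\Psi$, which means $LZ=0$ and $LS=(I-A)S$. Hence $S$ is first-order critical, with $\Lambda_i=I_d-A_i$.

Let $X=AS-ZM$ and $\Sigma=\E S_i^TA_iS_i-M^TM\succ0$. We have $Z^TX=0$, and block elimination gives
\[
L=P-\tfrac1nX\Sigma^{-1}X^T .
\]
The nonzero eigenvalues of $\frac1nX\Sigma^{-1}X^T$ are those of $\Sigma^{-1}(\E S_i^TA_i^2S_i-M^TM)$. By \eqref{eq:mom}, the eigenvalues of this last matrix are
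\[
w_0\qquad\text{and}\qquad\frac{\sum_aw_a^2c_a^2-\mu^2/d}{\sum_aw_ac_a^2-\mu^2/d}.
\]
The second is at most $w_0$ by (P2). Thus $(1-w_0)P\preceq L\preceq P$. Since $|\mu|<d$, the $S_i$ are not all equal, so $S$ is not a global minimizer.

\subsection{Reduction of the Hessian}

We have $\Hs(V)=\ip{V}{AV}-\ip{V}{KV}$. Let $W=(\Gamma;\Delta)$ denote the vertical concatenation of $\Gamma\in\R^{d\times p}$ and $\Delta\in\R^{p\times p}$, so that $\Psi_iW=\Gamma+A_iS_i\Delta$. Then
\begin{equation}\label{eq:dual}
\ip{V}{KV}=\max_W\ \big\{2\ip{V}{\Psi W}-\tr(W^TGW)\big\}.
\end{equation}
For $Y\in\R^{d\times p}$, let $h_i(Y)$ be the maximum of $2\tr(U^TY)-\tr(U^TA_iU)$ over all $U$ tangent at $S_i$. The maximizer is unique because $A_i\succ0$. Set
\[
q(W)=\tr(W^TGW)-\E h_i(\Psi_iW).
\]
If $V$ is tangent and $W$ attains the maximum in \eqref{eq:dual}, then $\Hs(V)\ge q(W)$. Equality holds only if each $V_i$ is the maximizer in $h_i(\Psi_iW)$.

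Let $\Omega$ be skew-symmetric. Translating $U$ by the tangent vector $S_i\Omega$ gives
\[
h_i(Y+A_iS_i\Omega)=h_i(Y)+2\tr\big((S_i\Omega)^TY\big)+\tr\big((S_i\Omega)^TA_iS_i\Omega\big).
\]
Since $G=\E F_i^T\Psi_i$, it follows that $q(W+(0;\Omega))=q(W)$. For $W=(0;\Omega)$, the maximizer in $h_i(\Psi_iW)$ is $S_i\Omega$. It therefore suffices to prove that $q$ is positive definite on a complement of the space of all $(0;\Omega)$. With blocks of sizes $d$ and $r$, we choose the complement
\[
\Gamma=[\Gamma_1,\Gamma_2],\qquad \Delta=\begin{bmatrix}\Delta_{11}&\Delta_{12}\\0&\Delta_{22}\end{bmatrix},\qquad \Delta_{11},\Delta_{22}\text{ symmetric}.
\]

We also need the function $h_0$ associated in the same way with $(S_0,A_0)$. The vectors $v_b=-se_b+c_be_{d+b}$, for $b\le r$, form an orthonormal basis of $\ker S_0$. Every tangent vector at $S_0$ is the sum of a skew-symmetric matrix times $S_0$ and of a combination of the $e_av_b^T$. Maximizing coordinate by coordinate gives
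\begin{equation}\label{eq:h0}
h_0(Y)=\sum_{a<b}\frac{\big((YS_0^T)_{ab}-(YS_0^T)_{ba}\big)^2}{w_a+w_b}+\sum_{b\le r}\sum_a\frac{(Yv_b)_a^2}{w_a}.
\end{equation}
Moreover, $h_i(\Gamma+A_iS_i\Delta)=h_0(O_i^T\Gamma R_i+A_0S_0R_i^T\Delta R_i)$.

\subsection{The Five Components}

The form $q$ and the chosen complement are invariant under $O(d)\times O(r)$. Five irreducible representations occur in the complement: skew-symmetric $d\times d$ matrices, $d\times r$ matrices, traceless symmetric $d\times d$ matrices, traceless symmetric $r\times r$ matrices (absent if $r=1$), and the trivial one. As $d\ge3$, they are absolutely irreducible and pairwise non-isomorphic. By Schur's lemma, $q$ is a direct sum over the five isotypic components. On each of them, it is the tensor product of the squared norm with a quadratic form on the multiplicity space.

To compute that form up to a positive factor, we sum $q$ over an orthonormal basis $(\Theta)$ of the representation. The sum of the terms $h_i$ does not depend on the basis. Hence it does not depend on $i$, and it can be evaluated with \eqref{eq:h0}. In each case below, the blocks that are not mentioned are zero, and $Y=\Gamma+A_0S_0\Delta$.

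\medskip\noindent
\textbf{1st case: $\Gamma_1=\Theta$ skew-symmetric.} We have $\tr(W^TGW)=|\Theta|^2$, $(YS_0^T)_{ab}=\Theta_{ab}c_b$ and $(Yv_b)_a=-s\Theta_{ab}$. The sum of $\Theta_{ab}^2$ over the basis is $1/2$ for $a\ne b$. So the sum of $q$ is $Q_1/2$.

\medskip\noindent
\textbf{2nd case: $\Gamma_2=x\Theta$ and $\Delta_{12}=y\Theta$, with $\Theta\in\R^{d\times r}$.} We have $\tr(W^TGW)=g|\Theta|^2/d$. For $b\le r$, we have $(YS_0^T)_{ab}=sf_a\Theta_{ab}$ and $(Yv_b)_a=c_bf_a\Theta_{ab}$. For $b>r$, we have $(YS_0^T)_{ab}=0$. The sum of $q$ over the $dr$ elementary matrices is $Q_2$.

\medskip\noindent
\textbf{3rd case: $\Gamma_1=x\Theta$ and $\Delta_{11}=y\Theta$, with $\Theta$ symmetric and traceless.} Again $\tr(W^TGW)=g|\Theta|^2/d$. We have $(YS_0^T)_{ab}=f_a\Theta_{ab}c_b$ and $(Yv_b)_a=-sf_a\Theta_{ab}$. The basis has $(d+2)(d-1)/2$ elements. The sum of $\Theta_{ab}^2$ over it is $1/2$ for $a\ne b$ and $1-1/d$ for $a=b$. So the sum of $q$ is $Q_3/2$.

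\medskip\noindent
\textbf{4th case: $\Delta_{22}=\Theta$ symmetric and traceless.} The matrix $YS_0^T$ is symmetric, and the second sum in \eqref{eq:h0} equals $w_0s^2c^2|\Theta|^2$. Since $\tr(W^TGW)=w_0s^2|\Theta|^2$, we get $q=w_0s^4|\Theta|^2$.

\medskip\noindent
\textbf{5th case: $\Gamma_1=xI_d$, $\Delta_{11}=yI_d$ and $\Delta_{22}=zI_r$.} The matrix $YS_0^T$ is diagonal, and
\begin{align*}
q&=g+rw_0s^2z^2-\frac{s^2}{w_0}\sum_{b\le r}\big(x+yw_0c_b-zw_0c_b\big)^2\\
&\ge g-\frac{3r}{w_0}(x^2+y^2)+rw_0s^2(1-3c^2)z^2 .
\end{align*}

By (P3) and (P4), $q$ is positive definite on all five components. \qed

\section{Proof of Proposition~\ref{prop:param}}\label{app:param}

\subsection{The Explicit Profile}

For $d=32$ and $r=1$, take
\[
k_+=17,\quad k_-=14,\quad c=0.16,\quad w_0=0.4999,\quad w_+=0.550819,\quad w_-=0.4488505 .
\]
These decimals are exact. We have $\mu=3.16$ and $s^2=0.9744$, so all the quantities in (P1)--(P4) are rational.

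Condition (P1) reads $9.363923-6.283907+0.079984=3.16$. In (P2), the left side is $0.156011\ldots$ and the right side is $0.156056\ldots$. We have $g=32x^2+6.32xy+15.6606\ldots y^2\ge12(x^2+y^2)$ and $3/w_0<7$, which gives (P3). Next,
\begin{align*}
Q_1&=992-\frac{272}{w_+}-\frac{182}{w_-}-\frac{17(1+c)^2}{w_++w_0}-\frac{14(1-c)^2}{w_-+w_0}-s^2\Big(\frac{17}{w_+}+\frac{14}{w_-}\Big)\\
&\approx992-493.81013-405.48022-21.77100-10.41201-60.46534=0.0613 .
\end{align*}
Rounded to the digits shown, the matrices of $Q_2$ and $Q_3$ are
\[
\begin{bmatrix}0.2165&0.8491\\0.8491&7.5797\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}6.171&52.275\\52.275&498.073\end{bmatrix}.
\]
Their determinants exceed $0.9$ and $300$ respectively. This proves (P4), and hence (b).

\subsection{The General Profile: Conditions (P1)--(P3)}

Let $\omega=\sqrt{r/d}$, and note that $1/d\le\omega^2$. We assume that $\omega$ is below a small absolute constant. All the constants in $O(\cdot)$ are absolute. Set
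\[
\tau=\frac{d(d+1)}{2dp-1},\qquad w_0=1-\tau,\qquad s^2=\frac{2\tau d+1/(4r)}{d+1}.
\]
Both $\tau$ and $w_0$ equal $\frac12+O(\omega^2)$. From the identity
\begin{equation}\label{eq:tau}
2\tau dp=d(d+1)+\tau,
\end{equation}
we get
\[
c^2=1-s^2=\frac rp-\frac{\tau/p+1/(4r)}{d+1}\in(0,\omega^2).
\]
Let $k=d-r$, let $j\in\{3,4\}$ have the parity of $k$, and set $k_\pm=(k\pm j)/2$. The signs of $c_1,\dots,c_r$ alternate, so $|\sum_{b\le r}c_b|\le\omega$ and $\mu=j+O(\omega)$. Finally, set
\[
t=\frac{\tau\mu^2-\omega}d,\qquad \delta_\pm=\frac{t\pm\tau\mu}{2k_\pm},\qquad w_\pm=w_0+\delta_\pm .
\]
These choices give
\begin{gather}
k_+\delta_++k_-\delta_-=t,\qquad k_+\delta_+-k_-\delta_-=\tau\mu,\qquad k_+\delta_+^2+k_-\delta_-^2=\frac{\tau^2\mu^2+O(\omega^2)}d,\label{eq:d1}\\
\delta_\pm=\frac{\pm j+O(\omega)}{2d},\qquad \delta_++\delta_-=\frac{tk-\tau\mu j}{2k_+k_-}=O\Big(\frac\omega{d^2}\Big).\label{eq:d2}
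\end{gather}

Condition (P1) holds because $\sum_aw_ac_a=w_0\mu+\tau\mu$. The left side of (P2) is
\[
w_0t+k_+\delta_+^2+k_-\delta_-^2=\frac{\tau\mu^2-w_0\omega+O(\omega^2)}d\le\frac{\tau\mu^2}d .
\]
Condition (P3) holds because $c\le\omega$, $r=\omega^2d$, $\mu=O(1)$ and $\sum_aw_ac_a^2=(\frac12+O(\omega^2))d$.

\subsection{The General Profile: Condition (P4)}

\textbf{Equal weights.} Let $\bar Q_1,\bar Q_2,\bar Q_3$ be the values that $Q_1$, $Q_2(1,0)$ and $Q_3(1,0)$ take when every $w_a$ is replaced by $w_0$. Let $u=rs^2$, so that $\sum_ac_a^2=d-u$. We have
\[
\sum_{a<b}(c_a+c_b)^2=(d-2)(d-u)+\mu^2,\qquad \sum_{a<b}(c_a-c_b)^2=d(d-u)-\mu^2 .
\]
Therefore
\begin{align*}
\bar Q_1&=d(d-1)-\frac{d(d-2+u)+\mu^2}{2w_0},\qquad
\bar Q_2=rd-\frac{2rd-(d+1)u}{2w_0},\\
\bar Q_3&=(d+2)(d-1)-\frac{d^2+(d+2)u-4u/d-\mu^2}{2w_0}.
\end{align*}
Substituting $(d+1)u=2\tau rd+\frac14$ and using \eqref{eq:tau}, we obtain the exact identities
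\[
\bar Q_1=\frac1{2w_0}\Big(\frac{d(\tau-\frac14)}{d+1}-\mu^2\Big),\qquad \bar Q_2=\frac1{8w_0},\qquad \bar Q_1+2\bar Q_2+\bar Q_3=-2-\frac\tau{w_0}+\frac{2u}{w_0d}.
\]
Hence
\begin{equation}\label{eq:bar}
\bar Q_1=\tfrac14-j^2+O(\omega),\qquad \bar Q_2=\tfrac14+O(\omega),\qquad \bar Q_3=j^2-\tfrac{15}4+O(\omega).
\end{equation}

\medskip\noindent
\textbf{Terms with an index $b\le r$.} We now restore the true weights. For $b\le r$, a first-order expansion and \eqref{eq:d1} give
\[
\sum_{a>r}(c_a\pm c_b)^2\Big(\frac1{w_a+w_0}-\frac1{2w_0}\Big)=\mp\frac{c_b\tau\mu}{2w_0^2}+O(1/d).
\]
In the same way, $\sum_{a>r}(\frac1{w_a+w_0}-\frac1{2w_0})$ and $\sum_{a>r}(\frac1{w_a}-\frac1{w_0})$ are $O(1/d)$. We sum over $b\le r$ and use $|\sum_{b\le r}c_b|\le\omega$. This shows that these terms change each of $Q_1$, $Q_2(1,0)$ and $Q_3(1,0)$ by $O(\omega)$.

\medskip\noindent
\textbf{The number $Q_1$.} The remaining pairs have $c_a=c_b=\pm1$. Using $k_\pm-1=(k-2\pm j)/2$ and \eqref{eq:d1}, we find that they change $Q_1$ by
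\begin{align*}
\sum_\pm k_\pm(k_\pm-1)\Big(\frac1{w_0}-\frac1{w_\pm}\Big)
&=\sum_\pm k_\pm(k_\pm-1)\Big(\frac{\delta_\pm}{w_0^2}-\frac{\delta_\pm^2}{w_0^3}\Big)+O(1/d)\\
&=\frac{(k-2)t+j\tau\mu}{2w_0^2}-\frac{\tau^2\mu^2}{2w_0^3}+O(\omega)\\
&=2j^2-j^2+O(\omega).
\end{align*}
With \eqref{eq:bar}, this gives $Q_1=\frac14+O(\omega)>0$.

\medskip\noindent
\textbf{The form $Q_2$.} We have shown that $Q_2(1,0)=\frac14+O(\omega)$. The off-diagonal entry and the last entry of its matrix are
\[
s^2\sum_{b\le r}\Big(\mu-\sum_{a\ne b}\frac{w_ac_a}{w_a+w_0}\Big)\qquad\text{and}\qquad s^2\sum_{b\le r}\Big(\sum_aw_ac_a^2-\sum_{a\ne b}\frac{w_a^2c_a^2}{w_a+w_0}\Big).
\]
Since $w_a/(w_a+w_0)=\frac12+O(1/d)$, they equal $O(r)$ and $(\frac14+O(\omega))rd$. The determinant is $(\frac1{16}+O(\omega))rd>0$.

\medskip\noindent
\textbf{The form $Q_3$.} Note that
\[
f_ac_b-f_bc_a=x(c_b-c_a)+y\,c_ac_b(w_a-w_b).
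\]
The pairs with $a,b>r$ therefore contribute
\[
-k_+k_-\frac{\big(2x+y(\delta_+-\delta_-)\big)^2}{2w_0+\delta_++\delta_-}.
\]
By \eqref{eq:d2}, the coefficient of $x^2$ in this expression differs by $O(\omega)$ from its value for equal weights. Its off-diagonal entry is $-(\frac j2+O(\omega))d$, and its coefficient of $y^2$ is $O(1)$. The terms with an index $b\le r$ contribute $O(r)$ to the off-diagonal entry and $O(rd)$ to the coefficient of $y^2$. The term in $g$ contributes $(j+O(\omega))d$ and $(\frac12+O(\omega))d^2$ to these two entries. So the matrix of $Q_3$ is
\[
\begin{bmatrix}j^2-\frac{15}4+O(\omega)&(\frac j2+O(\omega))\,d\\[2pt](\frac j2+O(\omega))\,d&(\frac12+O(\omega))\,d^2\end{bmatrix}.
\]
Its determinant is $(\frac{j^2}4-\frac{15}8+O(\omega))d^2$, which is positive because $j\ge3$. This proves (P4), and hence (a). \qed

\section{Proofs of the Two Inequalities}\label{app:ineq}

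We use the notation of Section~\ref{sec:two}, and we drop the index $i$ in pointwise computations.

\subsection{Proof of Proposition~\ref{prop:kernel}}

Fix $a\le d<b$, and let $u_b=Se_b\in\R^d$. Take
\[
\Gamma=e_ae_b^T,\qquad V=\Gamma-S\Gamma^TS=e_ae_b^T-u_be_a^TS .
\]
Then $VS^T=e_au_b^T-u_be_a^T$ is skew-symmetric, and
\[
\tr(V^TAV)=A_{aa}+u_b^TAu_b-2(u_b)_a(Au_b)_a,\qquad \tr(\Gamma^TV)=1-(u_b)_a^2 .
\]
Inequality \eqref{eq:test} becomes $\ell_a\le\gamma_b+2\,\E(u_b)_a(\Lambda u_b)_a$. Set $\gamma=\sum_{b>d}\gamma_b$. Summing over $b>d$,
\begin{equation}\label{eq:ker}
r\ell_a\le\gamma+2\sum_{b>d}\E(u_b)_a(\Lambda u_b)_a\le\gamma+\sum_{b>d}\E(u_b)_a^2+\sum_{b>d}\E|\Lambda u_b|^2 .
\end{equation}
The rows of $S$ are unit vectors, so $\sum_{b>d}\E(u_b)_a^2\le1-\E S_{aa}^2\le\sigma_a$. For the stacked vectors, we have $\Lambda u_b=Lu_b$, and $L^2\preceq L$. Hence
\[
\sum_{b>d}\E|\Lambda u_b|^2\le\sum_{b>d}\E\,u_b^T\Lambda u_b=N-\gamma .
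\]
This proves $r\ell_a\le N+\sigma_a$.

Summing the first inequality of \eqref{eq:ker} over $a$ gives $r\sum_a\ell_a\le d\gamma+2(N-\gamma)$. By \eqref{eq:gap} and $A\succeq0$, we have $\sum_a\ell_a\ge\tau D$ and $0\le\gamma\le(1-\tau)N$. This proves the second statement. \qed

\subsection{Proof of Proposition~\ref{prop:band}}

Let $k=|B|$ and $Y=\sum_{a\in B}(1-\ell_a+\gamma_a)$. The claim is equivalent to
\begin{equation}\label{eq:goal}
Y\ge k(1+\bar m^2)-3(1-\bar m^2).
\end{equation}
If $\bar m=1$, then $S_ie_a=e_a$ for all $i$ and all $a\in B$. The identity $\E A_iS_i=M$ then gives $Y=2k$, and \eqref{eq:goal} holds. Assume from now on that $\bar m<1$.

\medskip\noindent
\textbf{The directions.} For each $i$, complete $S$ to a matrix $\hat S\in O(p)$ by adding $r$ rows, and let $\hat A=\diag(A,0)\succeq0$, of size $p$. Let $E$ and $F$ be the $p\times k$ matrices formed by the columns of $I_p$ and of $\hat S$ with index in $B$. Then $R=E^TF$ is the $B\times B$ submatrix of $S$. Set
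\[
\phi_\pm=E\pm F,\qquad \theta_\pm=k\pm\tr R,\qquad y_\pm=\tr(\phi_\pm^T\hat A\phi_\pm).
\]
Since $E^TE=F^TF=I_k$, we have $|\phi_\pm|^2=2\theta_\pm$, and $\phi_-^T\phi_+=R-R^T$ is skew-symmetric. Since $\E S_i=\E A_iS_i=M$,
\begin{equation}\label{eq:means}
\bar\theta_\pm:=\E\theta_\pm=k(1\pm\bar m),\qquad \E y_\pm=Y\pm2k\bar m .
\end{equation}

Let $\Theta$ range over the $k\times k$ matrices $e_ae_b^T-e_be_a^T$ with $a<b$. For scalars $\beta_\pm\ge0$, which may depend on $i$, define the skew-symmetric matrix
\[
\Omega=\beta_+\phi_+\Theta\phi_+^T-\beta_-\phi_-\Theta\phi_-^T .
\]
Let $V$ consist of the first $d$ rows of $\Omega\hat S$. It is tangent, since $VS^T$ is the leading $d\times d$ block of $\Omega$. Let $\Gamma\in\R^{d\times p}$ equal $\Theta$ on $B\times B$ and zero elsewhere. Then
\[
\tr(V^TAV)=\tr(\Omega^T\hat A\Omega),\qquad \tr(\Gamma^TV)=\tr(\Theta^TE^T\Omega F),\qquad \sum_\Theta|\Gamma|^2=k(k-1).
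\]
We will sum \eqref{eq:test} over $\Theta$. For this we use the following identity, valid for all $k\times k$ matrices $X,X'$:
\begin{equation}\label{eq:wick}
\sum_\Theta\tr(\Theta^TX\Theta X')=\tr X\,\tr X'-\tr(XX'^T).
\end{equation}

\medskip\noindent
\textbf{The linear term.} We have $E^T\phi_\pm=I_k\pm R$ and $\phi_\pm^TF=\pm(I_k\pm R)$. Also $|I_k\pm R|^2\le|\phi_\pm|^2=2\theta_\pm$. By \eqref{eq:wick},
\begin{equation}\label{eq:lin}
\sum_\Theta\tr(\Gamma^TV)=\sum_\pm\beta_\pm\big(\theta_\pm^2-|I_k\pm R|^2\big)\ge\sum_\pm\beta_\pm\theta_\pm(\theta_\pm-2).
\end{equation}

\medskip\noindent
\textbf{The quadratic term.} Let $\Pi_\pm=\phi_\pm\phi_\pm^T$. We expand $\tr(\Omega^T\hat A\Omega)$ and apply \eqref{eq:wick} to its four terms. The two terms with equal signs give $\beta_\pm^2\big(2\theta_\pm y_\pm-\tr(\hat A\Pi_\pm^2)\big)$. In the two mixed terms, $X'=\phi_\mp^T\phi_\pm$ is skew-symmetric, so $\tr X'=0$ and $-\tr(XX'^T)=\tr(XX')$. Together they give $-\beta_+\beta_-\tr\big(\hat A(\Pi_+\Pi_-+\Pi_-\Pi_+)\big)$. Therefore
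\begin{equation}\label{eq:quad}
\sum_\Theta\tr(V^TAV)=2\sum_\pm\beta_\pm^2\theta_\pm y_\pm-\tr\big(\hat A(\beta_+\Pi_++\beta_-\Pi_-)^2\big)\le2\sum_\pm\beta_\pm^2\theta_\pm y_\pm .
\end{equation}

\medskip\noindent
\textbf{Concluding the proof.} Choose $\beta_\pm=k/\big(2\sqrt{\theta_\pm\bar\theta_\pm}\big)$, so that the coefficient of $y_\pm$ in \eqref{eq:quad} does not depend on $i$. When $\theta_\pm=0$, we have $\phi_\pm=0$ and $y_\pm=0$, and we take $\beta_\pm=0$. By \eqref{eq:test}, \eqref{eq:lin} and \eqref{eq:quad},
\[
0\le\sum_\pm\Big(\frac{k^2\,\E y_\pm}{2\bar\theta_\pm}-\frac{k}{\sqrt{\bar\theta_\pm}}\,\E\big[\sqrt{\theta_\pm}\,(\theta_\pm-2)\big]\Big)+k(k-1).
\]
The function $\theta\mapsto\theta^{3/2}-2\theta^{1/2}$ is convex on $[0,\infty)$. By Jensen's inequality, the two subtracted terms add up to at least $k(\bar\theta_++\bar\theta_--4)=k(2k-4)$. We divide by $k$ and use \eqref{eq:means}:
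\[
k-3\le\frac12\Big(\frac{Y+2k\bar m}{1+\bar m}+\frac{Y-2k\bar m}{1-\bar m}\Big)=\frac{Y-2k\bar m^2}{1-\bar m^2}.
\]
This is \eqref{eq:goal}. \qed

\end{document}
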